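\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tz}{\tilde{z}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\col}{col}

\title{Log-concavity of the stochastic six-vertex height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Liao and Mucciconi showed that the tail of the height function of the stochastic six-vertex model is log-concave up to diverging errors, and asked whether the errors can be removed. They can. For every $t\in(0,1)$ we prove
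\begin{enumerate}
\item Exact log-concavity of the height distribution in the stochastic six-vertex model and in ASEP, with step initial data,
\item Log-concavity of Hall-Littlewood polynomials at $(1,\ldots,1)$, in both the rows and the columns of the indexing partition, and
\item Stochastic monotonicity of the Hall-Littlewood Young graph in the dominance order, which Bufetov and Gorin proved for $t=0$.
\end{enumerate}
The proofs build on Van Peski's observation that a principal specialization makes the columns of a Hall-Littlewood random partition interact locally. Adding many principal specializations produces a lattice model with convex nearest-neighbor interactions, and the specializations of interest are limits of it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and main results}

Fix $t,u\in(0,1)$ and put $\delta=(1-u)/(1-tu)$. One path enters each row of the quadrant $\Z_{\geq1}^2$ from the left, and none enters from below. Paths travel up and to the right and never share an edge. When two paths meet at a vertex, one leaves upward and the other to the right. A lone path arriving from the left goes straight with probability $\delta$, a lone path arriving from below goes straight with probability $t\delta$, and otherwise the path turns. These choices are independent. This is the \emph{stochastic six-vertex model} of Gwa and Spohn \cite{GS} with step initial data. Its \emph{height function} $H(M,N)$ counts the paths that leave the rectangle $[1,M]\times[1,N]$ through its right side.

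The height has Tracy-Widom fluctuations \cite{BCG}. In their work on its large deviations, Das, Liao and Mucciconi \cite[Theorem 1.1]{DLM} proved a weak form of log-concavity for $\mathfrak h=H(M-1,N)$. For $M,N\geq8$ and a constant $C=C(t,u)$,
\begin{equation}\label{eq:weak}
\Pr(\mathfrak h\geq r)\Pr(\mathfrak h\geq s)\leq N^2C^{(MN)^{4/5}}\Pr\left(\mathfrak h\geq\frac{r+s}{2}-4(MN)^{2/5}\right)^2 .
\end{equation}
They asked in \cite[\S1.1]{DLM} whether the prefactor and the shift can be reduced or removed. They also pointed out that removing them would correspond to a log-concavity result for Hall-Littlewood polynomials.

We remove both, and do so for the point probabilities as well as the tails. Call $\varphi:\Z\to[0,\infty)$ \emph{log-concave} if
\begin{equation}\label{eq:lc}
\varphi(r)\varphi(s)\leq\varphi(r-k)\varphi(s+k)\qquad\text{whenever }0\leq k\leq r-s.
\end{equation}
Equivalently, $\varphi(r-1)\varphi(r+1)\leq\varphi(r)^2$ for all $r$ and the support of $\varphi$ is an interval. Sequences defined on an interval are extended by zero. Write $(t;t)_m=\prod_{j=1}^m(1-t^j)$.

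\begin{theorem}\label{thm:s6v}
For all $t,u\in(0,1)$ and $M,N\geq1$, the sequence
\[
r\mapsto(t;t)_r\,(t;t)_{r+M-N}\Pr(H(M,N)=r),\qquad r\geq\max(0,N-M),
\]
is log-concave. So are $\Pr(H=r)$, $\Pr(H\geq r)$ and $\Pr(H\leq r)$, where $H=H(M,N)$. In particular, for all integers $r,s$,
\[
\Pr(H\geq r)\Pr(H\geq s)\leq\Pr\left(H\geq\left\lfloor\tfrac{r+s}{2}\right\rfloor\right)\Pr\left(H\geq\left\lceil\tfrac{r+s}{2}\right\rceil\right).
\]
\end{theorem}

The asymmetric simple exclusion process (ASEP) at a fixed time is a limit of this model in which $M,N\to\infty$. The bound \eqref{eq:weak} becomes empty in that limit, but Theorem \ref{thm:s6v} survives.

\begin{corollary}\label{cor:asep}
Run ASEP on $\Z$ with right jump rate $1$ and left jump rate $t\in(0,1)$, starting with particles at the sites $0,-1,-2,\ldots$. Let $h_\tau(j)$ be the number of particles strictly to the right of $j\in\Z$ at time $\tau>0$. Then
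\[
r\mapsto(t;t)_r\,(t;t)_{r+j}\Pr(h_\tau(j)=r),\qquad r\geq\max(0,-j),
\]
is log-concave, as are the point probabilities and both tails of $h_\tau(j)$.
\end{corollary}

Exact results of this kind were known at the two ends of the parameter range. In the determinantal case $t=0$, Baslingker and Krishnapur \cite{BK} proved log-concavity for last passage times and related laws. For symmetric exclusion, $t=1$, it follows from the strong Rayleigh property \cite{BBL}. The latter route is closed for $t<1$, since real-rooted generating functions would force Gaussian limits.

\subsection{Hall-Littlewood polynomials}

For a partition $\la$ with at most $N$ parts, let
\begin{equation}\label{eq:R}
R_\la(z_1,\ldots,z_N)=\sum_{w\in S_N}w\Bigg(z_1^{\la_1}\cdots z_N^{\la_N}\prod_{i<j}\frac{z_i-tz_j}{z_i-z_j}\Bigg).
\end{equation}
This is a multiple of the Hall-Littlewood polynomial $P_\la$. We write $R_\la(1^N)$ for its value at $(1,\ldots,1)$. At $t=0$ this value is given by the Weyl dimension formula, but for $t>0$ it does not factor in general.

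\begin{theorem}\label{thm:HL}
Let $t\in(0,1)$, and let $\la,\mu$ have at most $N$ parts. Then
\[
R_\la(1^N)R_\mu(1^N)\leq R_\nu(1^N)R_\kappa(1^N)
\]
in each of the following cases.
\begin{enumerate}
\item The diagrams $\nu$ and $\kappa$ are the union and the intersection of $\la$ and $\mu$.
\item The rows are $\nu_i=\lceil(\la_i+\mu_i)/2\rceil$ and $\kappa_i=\lfloor(\la_i+\mu_i)/2\rfloor$.
\item The columns are $\nu'_i=\lceil(\la'_i+\mu'_i)/2\rceil$ and $\kappa'_i=\lfloor(\la'_i+\mu'_i)/2\rfloor$.
\end{enumerate}
\end{theorem}

For Schur functions, inequalities of these types go back to Okounkov \cite{Oko} and Lam, Postnikov and Pylyavskyy \cite{LPP}, and hold at all nonnegative arguments. For $t>0$ they do not hold at all nonnegative arguments, see Remark \ref{rmk:counter}.

The same method applies to the Hall-Littlewood Young graph. Define $f_\la$ by $p_1^n=\sum_{|\la|=n}f_\la P_\la$. A \emph{down step} from $\la\neq\emptyset$ deletes the last box of column $c$, producing a partition $\mu$, with probability
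\begin{equation}\label{eq:down}
\frac{1-t^{\la'_c-\la'_{c+1}}}{1-t}\cdot\frac{f_\mu}{f_\la}.
\end{equation}
For $t=1/q$ this has a matrix interpretation. Choose a uniformly random $n\times n$ unitriangular matrix over $\mathbb F_q$ of Jordan type $\la$. Then \eqref{eq:down} is the law of the Jordan type of its $(n-1)\times(n-1)$ corner, see \cite{Bor99} and \cite[\S1.2]{BG}. We write $\dom$ for the dominance order.

\begin{theorem}\label{thm:mono}
Let $t\in(0,1)$, and let $\la\dom\tilde\la$ be partitions of $n\geq1$. Then the results $\mu,\tilde\mu$ of down steps from $\la,\tilde\la$ can be coupled so that $\mu\dom\tilde\mu$.
\end{theorem}

The case $t=0$ is the main theorem of Bufetov and Gorin \cite{BG}. In order to extend it to $t>0$, they conjectured in \cite[\S1.2]{BG} inequalities between the individual probabilities \eqref{eq:down}. We prove the summed form of those inequalities, which is what monotonicity requires. We do not prove the term-by-term form. Their intended application, Kerov's conjecture, has since been proved by Matveev \cite{Mat} by another method.

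\subsection{Discussion: principal specializations and locality}

The height $H(M,N)$ is determined by the first column of a Hall-Littlewood random partition \cite{Bor18,BBW}. A natural attempt at Theorem \ref{thm:s6v} is to build that partition one variable at a time and apply a correlation inequality. This fails, because the one-variable branching weights are not attractive. Their lack of monotonicity was already an obstacle in \cite{CD}.

We start instead from the main idea of Van Peski's work on slowed $t$-TASEP \cite{VP}. If one specialization of a Hall-Littlewood process is the \emph{principal} one, $1,t,t^2,\ldots$, then the column lengths $x_i=\la'_i$ form a particle system with nearest-neighbor interactions. In \cite{VP} that system is studied through its joint $t$-moments. By an identity of Warnaar \cite{War}, these moments are themselves Hall-Littlewood functions with one principal specialization added. As a result, adding a principal specialization acts on functions of the columns by the local kernel
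\begin{equation}\label{eq:kernel}
K(x,\xi)=\prod_{i\geq1}\frac{t^{(x_i-\xi_i)(x_i-\xi_i-1)/2}}{(t;t)_{\xi_i-\xi_{i+1}}}.
\end{equation}
Every factor here is a log-concave function of a difference of two coordinates. So a whole geometric progression of variables preserves log-concavity, although a single variable need not.

Whereas \cite{VP} uses one principal specialization and sends $t\to1$, we fix $t$ and use many. A large number of small ones approximates the Plancherel specialization. Evaluating that specialization near a very long $N$-row rectangle then recovers $1^N$. Theorem \ref{thm:mono} uses locality a second time. The down steps are the time reversal of the jump chain of slowed $t$-TASEP, and two steps commute unless they occur in adjacent columns.

The convexity tools are known. Our notion of log-concavity is the multiplicative form of Murota's $L^\natural$-concavity \cite{Mur}. The use of the Ahlswede-Daykin theorem to show that discrete log-concavity survives summation appears in \cite{HKS,Spe}. A related shift-and-exchange operation is applied directly to six-vertex configurations in \cite{DLM}, where its failure to preserve weights causes the errors in \eqref{eq:weak}.

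\subsection{Outline}
Section \ref{sec:prelim} collects the results we quote on Hall-Littlewood functions, and Section \ref{sec:L} sets up log-concavity for functions of partitions. Section \ref{sec:principal} treats principal and Plancherel specializations. Section \ref{sec:homog} passes to $1^N$ and proves Theorem \ref{thm:HL}. Theorem \ref{thm:s6v} and Corollary \ref{cor:asep} follow in Section \ref{sec:height}. Section \ref{sec:mono}, which does not depend on Sections \ref{sec:homog} and \ref{sec:height}, proves Theorem \ref{thm:mono}.

\section{Hall-Littlewood preliminaries}\label{sec:prelim}

Throughout, $t\in(0,1)$. The standard reference for this section is \cite{Mac}.

\subsection{Partitions and symmetric functions}

Let $\Y$ be the set of partitions, viewed as infinite sequences. Write $|\la|$ for the size, $\la'$ for the conjugate, $\len(\la)=\la'_1$, and $m_i(\la)=\la'_i-\la'_{i+1}$. Put $b_\la=\prod_{i\geq1}(t;t)_{m_i(\la)}$. In $N\geq\len(\la)$ variables,
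\begin{equation}\label{eq:PQR}
Q_\la=b_\la P_\la=\frac{(1-t)^N}{(t;t)_{N-\len(\la)}}R_\la .
\end{equation}
If $\len(\la)>N$, all three polynomials are taken to be zero. The $P_\la$ and $Q_\la$ define symmetric functions, homogeneous of degree $|\la|$, whose monomial coefficients are nonnegative. We use the Cauchy identity and the Pieri rule \cite[III.4, III.3]{Mac}:
\begin{gather}
\sum_\la P_\la(X)Q_\la(Y)=\prod_{i,j}\frac{1-tX_iY_j}{1-X_iY_j},\label{eq:cauchy}\\
p_1P_\mu=\sum_{\la}\frac{1-t^{m_c(\la)}}{1-t}P_\la .\label{eq:pieri}
\end{gather}
In \eqref{eq:pieri}, $\la$ is obtained from $\mu$ by adding one box, and $c$ is the column of that box.

We also use orthogonality on the torus, which is the case $q=0$ of \cite[VI.9]{Mac}. Let $dz$ be the Haar probability measure on $\{|z_1|=\cdots=|z_N|=1\}$. For $\la,\mu$ of length at most $N$,
\begin{equation}\label{eq:orth}
\frac1{N!}\int P_\mu(z)\overline{R_\la(z)}\,\Delta(z)\,dz=\one(\la=\mu),\qquad\Delta(z)=\prod_{i<j}\frac{|z_i-z_j|^2}{|z_i-tz_j|^2}.
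\end{equation}

For $z_1,\ldots,z_n>0$, let $\rho(z_1,\ldots,z_n)$ be the specialization to the variables $z_it^j$, where $1\leq i\leq n$ and $j\geq0$. It is a union of $n$ principal specializations. The \emph{Plancherel specialization} $\gamma$ sends $p_1$ to $1/(1-t)$ and all other power sums to $0$. With $n$ equal arguments, $\rho(1/n,\ldots,1/n)$ sends $p_k$ to $n^{1-k}/(1-t^k)$. Together with \eqref{eq:cauchy}, this gives
\begin{equation}\label{eq:planch}
\lim_{n\to\infty}Q_\la(\rho(1/n,\ldots,1/n))=Q_\la(\gamma)=\frac{f_\la}{|\la|!}.
\end{equation}
By \eqref{eq:pieri}, $f_\la>0$ for all $\la$.

\subsection{Two identities}

Let $n(\la)=\sum_i\binom{\la'_i}{2}$.

\begin{proposition}[{Warnaar \cite[Theorem 1.1]{War}}]\label{prop:warnaar}
As formal power series,
\[
\sum_{\la,\mu\in\Y}t^{n(\la)+n(\mu)-\sum_i\la'_i\mu'_i}P_\la(X)P_\mu(Y)=\prod_i\frac1{(1-X_i)(1-Y_i)}\prod_{i,j}\frac{1-X_iY_j}{1-t^{-1}X_iY_j}.
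\]
\end{proposition}

\begin{proposition}[{Borodin \cite{Bor18}, see also \cite[\S4]{BBW}}]\label{prop:match}
The height $H(M,N)$ has the same law as $N-\la'_1$, where $\la$ is distributed according to
\begin{equation}\label{eq:HLmeasure}
\Pr(\la)=\delta^{MN}u^{|\la|}P_\la(1^M)Q_\la(1^N).
\end{equation}
\end{proposition}

\section{Log-concave functions of partitions}\label{sec:L}

This section introduces the form of log-concavity that we propagate, and shows that it is stable under summation.

\begin{definition}
For $x,y\in\Y$ and an integer $k\geq0$, define partitions $x\vee_ky$ and $x\wedge_ky$ by
\[
(x\vee_ky)_i=\max(x_i-k,y_i),\qquad(x\wedge_ky)_i=\min(x_i,y_i+k).
\]
A function $F:\Y\to[0,\infty)$ is \emph{$L$-log-concave} if
\[
F(x)F(y)\leq F(x\vee_ky)F(x\wedge_ky)\qquad\text{for all }x,y\in\Y\text{ and }k\geq0.
\]
\end{definition}

This class is closed under products and pointwise limits. Since $x\vee_ky+x\wedge_ky=x+y$, it contains $x\mapsto z^{|x|}$ for every $z>0$. The next lemma supplies further examples.

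\begin{lemma}\label{lem:local}
Let $\varphi$ be log-concave, let $x_1,x_2,y_1,y_2\in\Z$, and let $k\geq0$. Put $\alpha_i=\max(x_i-k,y_i)$ and $\beta_i=\min(x_i,y_i+k)$. Then
\[
\varphi(x_1-x_2)\varphi(y_1-y_2)\leq\varphi(\alpha_1-\alpha_2)\varphi(\beta_1-\beta_2)
\qquad\text{and}\qquad
\varphi(x_1)\varphi(y_1)\leq\varphi(\alpha_1)\varphi(\beta_1).
\]
\end{lemma}

\begin{proof}
If $x_1\leq x_2+D$ and $y_1\leq y_2+D$, then $\alpha_1\leq\alpha_2+D$. The same holds with all three inequalities reversed. Hence $\alpha_1-\alpha_2$ lies between $x_1-x_2$ and $y_1-y_2$. The arguments of $\varphi$ have the same sum on both sides, so \eqref{eq:lc} gives the first inequality. The second is its case $x_2=y_2=0$.
\end{proof}

\begin{lemma}\label{lem:sum}
Fix $k\geq0$. Let $F_1,\ldots,F_4:\Y\to[0,\infty)$ be summable, and suppose that $F_1(\xi)F_2(\eta)\leq F_3(\xi\vee_k\eta)F_4(\xi\wedge_k\eta)$ for all $\xi,\eta\in\Y$. Then
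\[
\Big(\sum F_1\Big)\Big(\sum F_2\Big)\leq\Big(\sum F_3\Big)\Big(\sum F_4\Big).
\]
\end{lemma}

\begin{proof}
The four functions theorem \cite{AD} is the same statement on a finite distributive lattice, with join and meet in place of $\vee_k$ and $\wedge_k$. To reduce to it, restrict each $F_i$ to the partitions inside an $L\times L$ square. This set is closed under both operations. Regard it as a subset of $\Z^L$ and extend the functions by zero. With $\mathbf k=(k,\ldots,k)$, the hypothesis becomes
\[
F_1(\alpha+\mathbf k)F_2(\beta)\leq F_3(\alpha\vee\beta)F_4(\alpha\wedge\beta+\mathbf k)\qquad(\alpha,\beta\in\Z^L),
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Apply \cite{AD} on $\{-k,\ldots,L\}^L$ and let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:marginal}
If $F$ is summable and $L$-log-concave and $j\geq1$, then the sums of $F$ over $\{x_j=r\}$, over $\{x_j\leq r\}$ and over $\{x_j\geq r\}$ are log-concave in $r$.
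\end{corollary}

\begin{proof}
Let $A_r$ denote any one of the three families of sets, and let $0\leq k\leq r-s$. If $x\in A_r$ and $y\in A_s$, then $x\vee_ky\in A_{r-k}$ and $x\wedge_ky\in A_{s+k}$. Apply Lemma \ref{lem:sum} to the restrictions of $F$ to $A_r$, $A_s$, $A_{r-k}$ and $A_{s+k}$.
\end{proof}

\begin{lemma}\label{lem:midpoint}
If $F$ is $L$-log-concave, then $F(x)F(y)\leq F(\lceil\frac{x+y}2\rceil)F(\lfloor\frac{x+y}2\rfloor)$.
\end{lemma}

\begin{proof}
Let $D=\max_i|x_i-y_i|$. If $D\leq1$, take $k=0$. Otherwise, after exchanging $x$ and $y$ if necessary, the set $A=\{i:x_i-y_i=D\}$ is nonempty. Taking $k=D-1$ gives $F(x)F(y)\leq F(y+\one_A)F(x-\one_A)$. The new pair has the same sum and a smaller value of $\sum_i(x_i-y_i)^2$, so we conclude by induction.
\end{proof}

\section{Adding a principal specialization}\label{sec:principal}

We now show that unions of principal specializations give $L$-log-concave functions of the columns. For a specialization $\rho$, write
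\[
G_\rho(x)=Q_{x'}(\rho),
\]
so that $x$ lists the column lengths of the indexing partition.

\begin{theorem}\label{thm:principal}
The function $G_\rho$ is $L$-log-concave for $\rho=\rho(z_1,\ldots,z_n)$ with any $z_1,\ldots,z_n>0$, and also for $\rho=\gamma$.
\end{theorem}

The proof is an induction on $n$, whose step is the following formula. The kernel $K$ was defined in \eqref{eq:kernel}.

\begin{proposition}\label{prop:kernel}
Let $z_1,\ldots,z_{n-1}\in(0,1]$, and put $\rho=\rho(z_1,\ldots,z_{n-1})$ and $\rho^+=\rho(z_1,\ldots,z_{n-1},1)$. There is a constant $C>0$ such that
\begin{equation}\label{eq:step}
G_{\rho^+}(x)=C\sum_{\xi\in\Y}K(x,\xi)G_\rho(\xi)\qquad\text{for all }x\in\Y .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:cauchy},
\[
\prod_i\frac1{1-X_i}\prod_{i,j}\frac{1-X_iY_j}{1-t^{-1}X_iY_j}=\sum_\la P_\la(X)\,Q_\la(t^{-1}Y,1,t,t^2,\ldots).
\]
Taking the coefficient of $P_\la(X)$ in Proposition \ref{prop:warnaar} therefore gives
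\begin{equation}\label{eq:moments}
\sum_\mu t^{n(\la)+n(\mu)-\sum_i\la'_i\mu'_i}P_\mu(Y)=Q_\la(t^{-1}Y,1,t,t^2,\ldots)\prod_j\frac1{1-Y_j}.
\end{equation}
Specialize $Y$ to the variables of $\rho$ multiplied by $t$. These lie in $(0,t]$ and are summable. Both sides of \eqref{eq:moments} have nonnegative coefficients and the right side converges, so the identity holds numerically.

We have $P_\mu(Y)=t^{|\mu|}Q_\mu(\rho)/b_\mu$. With $x=\la'$ and $\xi=\mu'$,
\[
n(\la)+n(\mu)+|\mu|-\sum_ix_i\xi_i=\sum_i\frac{(x_i-\xi_i)(x_i-\xi_i-1)}2 .
\]
This proves \eqref{eq:step} with $C=\prod_j(1-Y_j)$.
\end{proof}

\begin{remark}
Since $Q_\mu(1,t,\ldots)=t^{n(\mu)}$, the left side of \eqref{eq:moments} is proportional to a joint $t$-moment of the columns of $\mu$ under a Hall-Littlewood measure with one principal specialization. When $Y$ is a Plancherel specialization, these are the observables of slowed $t$-TASEP in \cite[\S4]{VP}.
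\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:principal}]
For $n=0$, $G_\rho$ is the indicator of the empty partition, which is $L$-log-concave. Let $n\geq1$. Permuting the $z_i$ does not change $G_\rho$, and scaling all of them by $z$ multiplies $G_\rho(x)$ by $z^{|x|}$. So we may assume $z_n=\max_iz_i=1$ and use \eqref{eq:step}, with the notation $\rho,\rho^+$ of that formula.

Put $W(x,\xi)=K(x,\xi)G_\rho(\xi)$. The sequences $d\mapsto t^{d(d-1)/2}$ and $m\mapsto1/(t;t)_m$ are log-concave, because their successive ratios $t^d$ and $1/(1-t^{m+1})$ decrease. Apply Lemma \ref{lem:local} to each factor of $K$ and the induction hypothesis to $G_\rho$. This gives
\[
W(x,\xi)W(y,\eta)\leq W(x\vee_ky,\xi\vee_k\eta)\,W(x\wedge_ky,\xi\wedge_k\eta).
\]
Summing over the second arguments with Lemma \ref{lem:sum} shows that $G_{\rho^+}$ is $L$-log-concave. The case of $\gamma$ follows from \eqref{eq:planch}.
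\end{proof}

\section{From the Plancherel specialization to $1^N$}\label{sec:homog}

We next obtain $R_\la(1^N)$ from $\gamma$ by a limit in the indexing partition. For $\len(\la)\leq N$, let $\la+L^N=(\la_1+L,\ldots,\la_N+L)$.

\begin{proposition}\label{prop:limit}
If $\len(\la)\leq N$, then
\[
\lim_{L\to\infty}L^{|\la|}\,\frac{Q_{\la+L^N}(\gamma)}{Q_{L^N}(\gamma)}=\frac{R_\la(1^N)}{R_\emptyset(1^N)}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:R}, $R_{\la+L^N}=(z_1\cdots z_N)^LR_\la$. The definition of $f$ and \eqref{eq:orth} then give
\[
f_{\la+L^N}=\frac{N^{NL}}{N!}\int\Phi(z)^L\,p_1(z)^{|\la|}\,\overline{R_\la(z)}\,\Delta(z)\,dz,\qquad\Phi(z)=\frac{(p_1(z)/N)^N}{z_1\cdots z_N}.
\]
The integrand is invariant under a common rotation of the $z_j$. We may thus write $z_j=e^{\mathrm i\theta_j}$, fix $\theta_N=0$, and integrate over $\theta\in[-\pi,\pi]^{N-1}$.

On this cube $|\Phi|<1$ except at $\theta=0$. Near that point, with $\bar\theta=\frac1N\sum_j\theta_j$,
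\[
\log\Phi=-\frac12\sum_{j=1}^N(\theta_j-\bar\theta)^2+O(|\theta|^3).
\]
The sum of squares is positive definite in $\theta_1,\ldots,\theta_{N-1}$, so $|\Phi|\leq e^{-c|\theta|^2}$ on the whole cube for some $c>0$. Moreover
\[
\Delta\leq(1-t)^{-N(N-1)}\prod_{i<j}(\theta_i-\theta_j)^2,
\]
and the two sides are asymptotically equal as $\theta\to0$.

Substitute $\theta=s/\sqrt L$. By dominated convergence,
\[
L^{(N^2-1)/2}N^{-NL}f_{\la+L^N}\longrightarrow C_{N,t}\,N^{|\la|}R_\la(1^N).
\]
Here $C_{N,t}$ is a positive multiple of $\int e^{-\frac12\sum_j(s_j-\bar s)^2}\prod_{i<j}(s_i-s_j)^2\,ds$ and does not depend on $\la$. Divide by the case $\la=\emptyset$, and use \eqref{eq:planch} together with $(NL+|\la|)!/(NL)!\sim(NL)^{|\la|}$.
\end{proof}

\begin{corollary}\label{cor:homog}
The function $x\mapsto R_{x'}(1^N)$ is $L$-log-concave.
\end{corollary}

\begin{proof}
We may assume $x_1,y_1\leq N$, since otherwise the left side of the required inequality is zero. Then $x\vee_ky$ and $x\wedge_ky$ also have first entry at most $N$. Adding $L^N$ to a partition puts $L$ entries equal to $N$ in front of its list of columns. This commutes with $\vee_k$ and $\wedge_k$, because $\max(N-k,N)=\min(N,N+k)=N$. Apply Theorem \ref{thm:principal} for $\gamma$ to the lengthened lists, multiply by $L^{|x|+|y|}/Q_{L^N}(\gamma)^2$, and let $L\to\infty$.
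\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
Case (1) is Corollary \ref{cor:homog} with $k=0$. Case (3) follows from the same corollary and Lemma \ref{lem:midpoint}.

For (2), apply (1) to $\la$ and $\mu+k^N$. Their union is $(\la\vee_k\mu)+k^N$ and their intersection is $\la\wedge_k\mu$, where the operations now act on rows. Adding $k^N$ does not change the value of $R$ at $1^N$. Hence $\la\mapsto R_\la(1^N)$ is $L$-log-concave as well, and Lemma \ref{lem:midpoint} applies again.
\end{proof}

\begin{remark}\label{rmk:counter}
Theorem \ref{thm:HL} fails at general positive arguments. By \eqref{eq:R},
\[
R_{(\la_1,\la_2)}(1,z)=\frac{z^{\la_2}}{1-z}\Big((1-tz)+(t-z)z^{\la_1-\la_2}\Big).
\]
For $0<z<t$ the bracket is strictly log-convex in $\la_1-\la_2$. Hence $R_{(3,1)}R_{(2,2)}>R_{(3,2)}R_{(2,1)}$ at $(1,z)$. For this reason our proof does not cover the six-vertex model with inhomogeneous weights.
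\end{remark}

\section{The height function}\label{sec:height}

The probabilistic statements now follow by taking a marginal.

\begin{proof}[Proof of Theorem \ref{thm:s6v}]
By Corollary \ref{cor:homog} and Lemma \ref{lem:local}, the function
\[
F(x)=u^{|x|}\,R_{x'}(1^M)\,R_{x'}(1^N)\prod_{i\geq1}\frac1{(t;t)_{x_i-x_{i+1}}}
\]
is $L$-log-concave. It vanishes unless $x_1\leq\min(M,N)$. By \eqref{eq:PQR}, the measure \eqref{eq:HLmeasure} satisfies
\begin{equation}\label{eq:final}
\Pr(\la'=x)=\mathrm{const}\cdot\frac{F(x)}{(t;t)_{M-x_1}(t;t)_{N-x_1}},
\end{equation}
where $1/(t;t)_m=0$ for $m<0$. In particular $F$ is summable, and Corollary \ref{cor:marginal} shows that
\[
\ell\mapsto(t;t)_{M-\ell}\,(t;t)_{N-\ell}\Pr(\la'_1=\ell)
\]
is log-concave. Substituting $\ell=N-r$ and using Proposition \ref{prop:match} gives the first claim.

By Lemma \ref{lem:local}, the right side of \eqref{eq:final} is itself $L$-log-concave. Corollary \ref{cor:marginal} then gives log-concavity of the point probabilities and of both tails. The last inequality of the theorem is an instance of \eqref{eq:lc}.
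\end{proof}

The same argument shows that every column length $\la'_j$ has a log-concave distribution under \eqref{eq:HLmeasure}.

\begin{proof}[Proof of Corollary \ref{cor:asep}]
Take $u=(1-\epsilon)/(1-t\epsilon)$, so that $\delta=\epsilon$, and let $N=\lfloor\tau/\epsilon\rfloor$. Aggarwal \cite{Agg} proved that $H(N+j,N)$ converges in distribution to $h_\tau(j)$ as $\epsilon\to0$. The variables are integer valued, so their point probabilities and tails converge. The inequalities of Theorem \ref{thm:s6v} with $M-N=j$ pass to the limit.
\end{proof}

\section{Stochastic monotonicity}\label{sec:mono}

This section proves Theorem \ref{thm:mono}. Conjugation reverses dominance, so we may work entirely with lists of columns. Let $e_c$ be the $c$th unit vector. Put $f(x)=f_{x'}$ for $x\in\Y$ and $f(x)=0$ otherwise. For $x\in\Y$ define
\[
w_c(x)=\frac{1-t^{x_c-x_{c+1}}}{1-t},\qquad g_c(x)=\frac{f(x-e_c)}{f(x)},\qquad J_k(x)=\sum_{c\leq k}w_c(x)g_c(x),
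\]
and $S_k(x)=x_1+\cdots+x_k$. Call $c$ a \emph{corner} of $x$ if $w_c(x)>0$. By \eqref{eq:pieri}, $\sum_cw_c(x)g_c(x)=1$ for $x\neq\emptyset$. Thus $J_k(x)$ is the probability that a down step acts on one of the first $k$ columns. Note that raising $x_c-x_{c+1}$ from $m$ to $m+1$ raises $w_c$ by $t^m$.

\subsection{Moving one box}

Dominance is generated by moves of a single box, and we prove the following statement about such moves.

\begin{proposition}\label{prop:move}
Let $a<b$, and let $x$ and $y=x-e_a+e_b$ be partitions of $n$. Then
\begin{equation}\label{eq:A}
J_k(x)\leq J_k(y)\qquad\text{if }k<a\text{ or }k\geq b .
\end{equation}
If $h=a-1\geq1$, then moreover
\begin{equation}\label{eq:B}
J_h(x)\leq J_h(y)-t^{x_h-x_a}g_h(y).
\end{equation}
\end{proposition}

The extra term in \eqref{eq:B} is what lets the induction close. For $x,y$ as in the proposition, define the \emph{level} of a column by $\lev(c)=a$ if $a\leq c\leq b$, and $\lev(c)=c$ otherwise. For corners $c$ of $x$ and $d$ of $y$,
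\begin{equation}\label{eq:level}
\lev(d)\leq\lev(c)\quad\Longrightarrow\quad x-e_c\dom y-e_d .
\end{equation}
Indeed, $S_k(x-e_c)-S_k(y-e_d)=\one(a\leq k<b)-\one(c\leq k)+\one(d\leq k)$, and for $k\notin[a,b)$ the hypothesis shows that $c\leq k$ implies $d\leq k$.

\begin{proof}[Proof of Theorem \ref{thm:mono}, assuming Proposition \ref{prop:move}]
Two comparable partitions are joined by a chain of partitions in which each step is a move $x\mapsto x-e_a+e_b$ with $a<b$ \cite[I.1]{Mac}. Couplings can be composed, so it suffices to treat one move. By \eqref{eq:A}, the columns $c$ and $d$ chosen by down steps from $x$ and $y$ can be coupled so that $\lev(d)\leq\lev(c)$. Now apply \eqref{eq:level}.
\end{proof}

The proof of Proposition \ref{prop:move} uses two lemmas, which we prove afterwards. The first controls the interaction between adjacent columns.

\begin{lemma}\label{lem:diag}
Let $c\neq d$, and suppose that $z$ and $z-e_c+e_d$ are partitions which both have $c$ as a corner. Then $g_c(z-e_c+e_d)\geq t\,g_c(z)$.
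\end{lemma}

The second is a standard comparison of Markov chains, in the spirit of \cite{Mas}.

\begin{lemma}\label{lem:compare}
Consider two irreducible continuous-time Markov chains on finite sets, whose states carry integer levels. Let $r(c,\leq k)$ and $r(c,>k)$ be the total jump rates of the first chain from $c$ to other states of level $\leq k$ and $>k$. Define $\tilde r$ in the same way for the second chain. Call a pair of states $(c,\tc)$ \emph{ordered} if $\lev(\tc)\leq\lev(c)$. Suppose that an ordered pair exists, and that every ordered pair satisfies
\begin{align}
r(c,\leq k)&\leq\tilde r(\tc,\leq k)&&\text{for }k<\lev(\tc),\label{eq:lower}\\
r(c,>k)&\geq\tilde r(\tc,>k)&&\text{for }k\geq\lev(c).\label{eq:raise}
\end{align}
Then the stationary laws satisfy $\pi(\lev\leq k)\leq\tilde\pi(\lev\leq k)$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:move}]
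We use induction on $n$. The case $n=1$ is vacuous, so let $n\geq2$.

\smallskip
\emph{Step 1: consequences of the induction hypothesis.} Let $z\dom\tz$ be partitions of $n-1$. We claim the following.
\begin{itemize}
\item[(I)] If $S_k(z)=S_k(\tz)$, then $J_k(z)\leq J_k(\tz)$.
\item[(II)] If $z$ and $\tz$ agree in their first $k\geq1$ entries and $0\leq\omega\leq w_k(z)$, then
\[
J_{k-1}(z)+\omega g_k(z)\leq J_{k-1}(\tz)+\omega g_k(\tz).
\]
\end{itemize}
Join $z$ to $\tz$ by one-box moves. Every $S_j$ is nonincreasing along the chain. In (I), each move thus preserves $S_k$, and \eqref{eq:A} applies to it.

In (II), each move takes a box from a column beyond $k$. Hence $w_k$ is nondecreasing along the chain, and it suffices to treat one move. The inequality is affine in $\omega$. At $\omega=0$ it is \eqref{eq:A} for $k-1$. At $\omega=w_k(z)$ it is \eqref{eq:B} if the box leaves column $k+1$, and \eqref{eq:A} otherwise.

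\smallskip
\emph{Step 2: two reversible chains.} The first chain lives on the corners of $x$ and jumps from $c$ to $d\neq c$ at rate $w_d(x)g_d(x-e_c)$. These rates are positive. The chain is reversible for $\pi(c)=w_c(x)g_c(x)$, since $\pi(c)$ times the rate is
\[
w_c(x)w_d(x)f(x-e_c-e_d)/f(x),
\]
which is symmetric in $c$ and $d$.

The second chain is the analogue for $y$, with one state split in two. Each corner $c\neq h$ of $y$ gives a state with weight $\omega_c=w_c(y)$ and column $\col(c)=c$. If $h=a-1\geq1$, put $m=x_h-x_a$, so that $w_h(y)=w_h(x)+t^m$. The corner $h$ of $y$ then gives two states, both with column $h$:
\begin{itemize}
\item a state $h$, of weight $\omega_h=w_h(x)$ and level $h$, which is omitted if $m=0$;
\item a state $*$, of weight $\omega_*=t^m$ and level $a$.
\end{itemize}
Let $x^-=x-e_a=y-e_b$. This is the coordinatewise minimum of $x$ and $y$, so it is a partition. The rate from $c$ to $d$ is
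\[
\omega_d\,g_{\col(d)}(y-e_{\col(c)})\quad\text{if }\col(c)\neq\col(d),\qquad\qquad\omega_d\,g_h(x^-)\quad\text{if }\{c,d\}=\{h,*\}.
\]
These rates are also positive, and the chain is reversible for $\tilde\pi(c)=\omega_cg_{\col(c)}(y)$.

The conclusion of Lemma \ref{lem:compare} for these two chains is \eqref{eq:A} for $k\neq h$, and is \eqref{eq:B} for $k=h$. Since \eqref{eq:B} implies \eqref{eq:A} for $k=h$, it remains to check the hypotheses of that lemma. The pair $(a,b)$ is ordered. No level lies in $(a,b]$, so we need only consider $1\leq k<a$ and $k\geq b$.

Fix an ordered pair $(c,\tc)$ and put
\[
z=x-e_c,\qquad\tz=y-e_{\col(\tc)}.
\]
Then $z\dom\tz$ by \eqref{eq:level}. If $\lev(\tc)\neq a$, then $\omega_{\tc}=w_{\tc}(x)$, so $\tc$ is also a corner of $x$. In that case we put $v=x-e_{\tc}$, and we have $z\dom v$ and $\tz=v-e_a+e_b$.

\smallskip
\emph{Step 3: proof of \eqref{eq:lower}.} Let $k<\lev(\tc)$, so that $c>k$. Write
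\[
D_k(\cdot)=\sum_{d\leq k}w_d(x)g_d(\cdot).
\]
Then $r(c,\leq k)=D_k(z)$. On partitions that agree with $x$ in the first $k$ entries, $D_k=J_{k-1}+w_k(x)g_k$. Since $w_k(x)\leq w_k(z)$, we may apply (II) to $z$ with $\omega=w_k(x)$. There are three cases.

(i) Suppose $k<a$ and $(\tc,k)\neq(*,h)$. Then $\col(\tc)>k$, and $\tilde r(\tc,\leq k)=D_k(\tz)\geq D_k(z)$ by (II).

(ii) Suppose $\tc=*$ and $k=h$. Then $c\geq a$, so $z\dom x^-$, and $\tz=x^--e_h+e_b$. Apply (II) first to $z,x^-$ at $h$, and then to $x^-,\tz$ at $h-1$, the second step being trivial if $h=1$. This gives
\[
D_h(z)\leq D_{h-1}(x^-)+w_h(x)g_h(x^-)\leq D_{h-1}(\tz)+w_h(x)g_h(x^-)=\tilde r(*,\leq h).
\]

(iii) Suppose $k\geq b$. Then $c\geq\tc>k$, and $D_k(z)\leq D_k(v)$ by (II). It remains to show
\begin{equation}\label{eq:remains}
J_{k-1}(v)+w_k(x)g_k(v)\leq J_{k-1}(\tz)+w_k(y)g_k(\tz),
\end{equation}
whose right side is $\tilde r(\tc,\leq k)$.
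\begin{itemize}
\item If $\tc>k+1$, the two sides are $J_k(v)$ and $J_k(\tz)$, and (I) applies.
\item If $\tc=k+1$ and $k>b$, put $\theta=w_k(x)/w_k(v)=w_k(y)/w_k(\tz)\in[0,1]$. The two sides are the values of $(1-\theta)J_{k-1}+\theta J_k$ at $v$ and $\tz$, and (I) applies to both terms.
\item If $\tc=k+1$ and $k=b$, put $s=x_b-x_{b+1}$. Then \eqref{eq:remains} reads
\[
J_b(v)-t^sg_b(v)\leq J_b(\tz)-t^{s+1}g_b(\tz).
\]
Both $\tz$ and $v=\tz-e_b+e_a$ have $b$ as a corner, so $g_b(v)\geq tg_b(\tz)$ by Lemma \ref{lem:diag}. Together with (I), this proves the inequality.
\end{itemize}

\smallskip
\emph{Step 4: proof of \eqref{eq:raise}.} Let $k\geq\lev(c)$. Then $c\leq k$ and $\col(\tc)\leq k$, so $S_k(z)=S_k(\tz)$. Deleting a box from one of the first $k$ columns does not change $w_d$ for $d>k$. Hence $r(c,>k)=1-J_k(z)$. If $k\neq h$, then likewise $\tilde r(\tc,>k)=1-J_k(\tz)$, and (I) gives \eqref{eq:raise}.

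If $k=h$, then $\tc\leq c\leq h$ and
\[
\tilde r(\tc,>h)=1-J_h(\tz)+\sigma,
\]
where $\sigma$ is the rate from $\tc$ to $*$. By (I), and by \eqref{eq:B} for the partitions $v,\tz$ of $n-1$,
\[
J_h(z)\leq J_h(v)\leq J_h(\tz)-t^{v_h-v_a}g_h(\tz).
\]
So it suffices to show $\sigma\leq t^{v_h-v_a}g_h(\tz)$. For $\tc<h$ both sides equal $t^mg_h(\tz)$. For $\tc=h$ we have $m\geq1$, and the claim is $t^mg_h(x^-)\leq t^{m-1}g_h(\tz)$. This is Lemma \ref{lem:diag}, because $x^-$ and $\tz=x^--e_h+e_b$ both have $h$ as a corner.
\end{proof}

\subsection{Proofs of the two lemmas}

The first proof measures all coordinates relative to a chosen one, a device that goes back to Shepp's proof of the XYZ inequality \cite{She}.

\begin{proof}[Proof of Lemma \ref{lem:diag}]
Put $\hat z=z-e_c+e_d$. By \eqref{eq:planch} and homogeneity, it suffices to prove
\begin{equation}\label{eq:diagG}
\frac{G(\hat z-e_c)}{G(\hat z)}\geq t\,\frac{G(z-e_c)}{G(z)}
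\end{equation}
for $G=G_{\rho^+}$, where $\rho$ and $\rho^+$ are as in Proposition \ref{prop:kernel} with all parameters equal to $1$.

Let $\nu$ be the probability measure on $\Y$ proportional to $K(z,\xi)G_\rho(\xi)$. It is $L$-log-concave by Theorem \ref{thm:principal} and Lemma \ref{lem:local}. Define
\[
\varphi(\xi)=t^{1-z_c+\xi_c},\qquad\psi(\xi)=t^{1-z_c+z_d}\,t^{\xi_c-\xi_d}.
\]
From \eqref{eq:kernel} we read off
\[
\frac{K(z-e_c,\xi)}{K(z,\xi)}=\varphi(\xi),\qquad\frac{K(\hat z,\xi)}{K(z,\xi)}=\psi(\xi),\qquad\frac{K(\hat z-e_c,\xi)}{K(z,\xi)}=t\varphi(\xi)\psi(\xi).
\]
By \eqref{eq:step} these functions are $\nu$-integrable, and \eqref{eq:diagG} is equivalent to $\E_\nu[\varphi\psi]\geq\E_\nu[\varphi]\,\E_\nu[\psi]$. The function $\varphi$ depends only on $\xi_c$ and is decreasing. By Chebyshev's association inequality, it is enough to show that $\E_\nu[\psi\mid\xi_c=r]$ is nonincreasing in $r$.

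Let $r>s$ and $k=r-s$. If $\xi_c=r$ and $\eta_c=s$, then
\[
(\xi\vee_k\eta)_c=s,\qquad(\xi\wedge_k\eta)_c=r,\qquad(\xi\vee_k\eta)_d\geq\xi_d-k.
\]
In particular $\psi(\xi\vee_k\eta)\geq\psi(\xi)$. Hence Lemma \ref{lem:sum} applies to
\[
F_1=\nu\psi\one_{\{\xi_c=r\}},\qquad F_2=\nu\one_{\{\xi_c=s\}},\qquad F_3=\nu\psi\one_{\{\xi_c=s\}},\qquad F_4=\nu\one_{\{\xi_c=r\}}.
\]
It gives $\E_\nu[\psi\mid\xi_c=r]\leq\E_\nu[\psi\mid\xi_c=s]$ whenever both events have positive probability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Replace each generator $\mathcal L$ by the transition matrix $I+\epsilon\mathcal L$. Use the same $\epsilon>0$ for both chains, small enough that every holding probability is at least $1/2$. The stationary laws do not change.

Start from an ordered pair $(c,\tc)$. For every $k$, the second chain is at least as likely as the first to have level $\leq k$ after one step. This follows from \eqref{eq:lower} if $k<\lev(\tc)$, from \eqref{eq:raise} if $k\geq\lev(c)$, and from the bound on holding probabilities otherwise. So the steps can be coupled to keep the pair ordered. Iterate this coupling. Both chains are irreducible and aperiodic, so their laws converge to $\pi$ and $\tilde\pi$, and the ordering passes to the limit.
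\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A. Aggarwal, \emph{Convergence of the stochastic six-vertex model to the ASEP}, Math. Phys. Anal. Geom. \textbf{20} (2017).

\bibitem{AD} R. Ahlswede and D. E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{BK} J. Baslingker and M. Krishnapur, \emph{Log-concavity in one-dimensional Coulomb gases and related ensembles}, preprint (2024).

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{Bor99} A. Borodin, \emph{The law of large numbers and the central limit theorem for the Jordan normal form of large triangular matrices over a finite field}, J. Math. Sci. \textbf{96} (1999), 3455--3471.

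\bibitem{Bor18} A. Borodin, \emph{Stochastic higher spin six vertex model and Macdonald measures}, J. Math. Phys. \textbf{59} (2018), 023301.

\bibitem{BBW} A. Borodin, A. Bufetov and M. Wheeler, \emph{Between the stochastic six vertex model and Hall-Littlewood processes}, arXiv:1611.09486.

\bibitem{BCG} A. Borodin, I. Corwin and V. Gorin, \emph{Stochastic six-vertex model}, Duke Math. J. \textbf{165} (2016), 563--624.

\bibitem{BG} A. Bufetov and V. Gorin, \emph{Stochastic monotonicity in Young graph and Thoma theorem}, Int. Math. Res. Not. (2015), arXiv:1411.3307.

\bibitem{CD} I. Corwin and E. Dimitrov, \emph{Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall-Littlewood Gibbsian line ensembles}, Comm. Math. Phys. \textbf{363} (2018), 435--501.

\bibitem{DLM} S. Das, Y. Liao and M. Mucciconi, \emph{Lower tail large deviations of the stochastic six vertex model}, arXiv:2407.08530.

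\bibitem{GS} L.-H. Gwa and H. Spohn, \emph{Six-vertex model, roughened surfaces, and an asymmetric spin Hamiltonian}, Phys. Rev. Lett. \textbf{68} (1992), 725--728.

\bibitem{HKS} D. Halikias, B. Klartag and B. A. Slomka, \emph{Discrete variants of Brunn-Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 267--279.

\bibitem{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mas} W. A. Massey, \emph{Stochastic orderings for Markov processes on partially ordered spaces}, Math. Oper. Res. \textbf{12} (1987), 350--367.

\bibitem{Mat} K. Matveev, \emph{Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture}, Ann. of Math. \textbf{189} (2019), 277--316.

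\bibitem{Mur} K. Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem{Oko} A. Okounkov, \emph{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. \textbf{127} (1997), 258--282.

\bibitem{She} L. A. Shepp, \emph{The XYZ conjecture and the FKG inequality}, Ann. Probab. \textbf{10} (1982), 824--827.

\bibitem{Spe} D. E. Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, preprint (2026).

\bibitem{VP} R. Van Peski, \emph{$q$-TASEP with position-dependent slowing}, Electron. J. Probab. \textbf{27} (2022), arXiv:2112.03725.

\bibitem{War} S. O. Warnaar, \emph{Hall-Littlewood functions and the $A_2$ Rogers-Ramanujan identities}, Adv. Math. \textbf{200} (2006), 403--434.

\end{thebibliography}

\end{document}
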